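\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\gre}{\mathsf{GRE}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\vu}{\bm u}
\newcommand{\vv}{\bm v}

\title{Sequential Offering in On-Demand Platforms:\\ A Characterization of When Greedy Ranking Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform offers a job to one worker after another and controls both the order and the wages. Ma, Ma, and Romero (2026) proved that it is optimal to approach better matches first when private costs have a non-increasing and convex density. They asked which cost distributions have this property.

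We give a necessary and sufficient condition, with no regularity assumption. Greedy ranking is optimal for all match values exactly when the integrated quantile function satisfies a one-sided version of the fundamental equation of information. The condition is linear in the quantile function and is preserved by increasing convex transformations of the cost. It follows that convexity of the density is unnecessary, that greedy ranking is optimal for Normal, Log-normal, Log-logistic, Gamma and Gumbel (for maxima) costs, and that it is optimal for Weibull and Beta costs exactly when the mean is at least the median. We also settle the question for two or more identical jobs. There, for non-constant costs, greedy ranking is optimal exactly when the log-odds of acceptance is finite and concave in the wage above the lowest cost.
\end{abstract}

\section{Introduction}

When a courier or driver turns down a job, the platform passes it to someone else, usually at a higher wage. The first worker in line has the first chance to take the job but receives the least generous offer. It is therefore unclear whether the best match belongs at the front of the line or should be held in reserve.

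\citet{MMR}, henceforth MMR, formalized this question and studied \emph{greedy ranking}, which sorts the workers from best to worst and then optimizes the wages. Their main theorem shows that greedy ranking is optimal when private costs have a non-increasing convex density. They also proved optimality for Half-normal and Logistic costs, and suboptimality for continuous distributions whose mean is below the median. These results leave out most bell-shaped distributions, including the Normal, for which MMR report numerical evidence.

This paper determines the class of cost distributions exactly. The main step is a change of variables. Instead of fixing the values of two workers and comparing the welfare of the two orders, we fix the probability with which each worker gets the job and ask which order delivers these probabilities more cheaply. The first comparison is nonlinear in the distribution. The second is linear in its quantile function, and the two are equivalent.

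\subsection{Model Description}
Each worker $i$ has a known match value $v_i$ and a private cost $Z_i$. The costs are independent with common distribution function $F$, and a worker takes any offer that covers the cost. The platform maximizes expected welfare. We call $F$ \emph{greedy-optimal} if greedy ranking is optimal for every number of workers and all match values.

\subsection{Main Contributions}

\paragraph{An exact characterization.}
Let $Q$ be the quantile function of $F$ and $K(q)=\int_0^qQ(s)\,ds$. Theorem~\ref{thm:main} states that $F$ is greedy-optimal if and only if
\begin{equation}\label{eq:main}
K(b)+(1-b)K\Big(\frac a{1-b}\Big)\le K(a)+(1-a)K\Big(\frac b{1-a}\Big)
\qquad\text{for }0<a<b,\ a+b<1.
\end{equation}
Atoms, gaps in the support and an infinite mean are all allowed. The largest violation of \eqref{eq:main} equals the largest additive loss of greedy ranking with two workers. Both parameters are needed: on an open set of pairs $(a,b)$, no neighborhood can be omitted from the test (Proposition~\ref{prop:irred}).

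\paragraph{Conditions that are easy to check.}
The greedy-optimal class is closed under non-decreasing convex transformations (Theorem~\ref{thm:convex}). Starting from the Uniform distribution, this removes convexity and smoothness from the main theorem of MMR. Under a shape condition, their mean--median obstruction is the only one (Theorem~\ref{thm:median}). Together these results decide every family that MMR left unresolved (Table~\ref{tab}). Appendix~\ref{app:profit} treats profit maximization.

\paragraph{Multiple jobs.}
For any fixed number $m\ge2$ of identical jobs and non-constant costs, greedy ranking is always optimal if and only if $F<1$ and $\log(F/(1-F))$ is concave (Theorem~\ref{thm:multi}). Thus Exponential costs remain well behaved, but Uniform and Normal costs do not.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\hline
\textbf{Cost family}&\textbf{One job (MMR)}&\textbf{One job}&\textbf{Two or more jobs}\\
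\hline
Non-increasing density&if convex, or Half-normal&yes&iff concave log-odds\\
Normal&numerical evidence&yes&no\\
Log-normal$(\sigma)$&numerical evidence&yes&iff $\sigma\ge\sigma_0$\\
Log-logistic&numerical evidence&yes&yes\\
Gumbel for maxima&numerical evidence&yes&yes\\
Gamma$(\alpha)$&yes for $\alpha\le1$&yes&iff $\alpha\le1$\\
Weibull$(k)$&open for $1<k\le k_0$&iff $k\le k_0$&iff $k\le1$\\
Beta$(\alpha,\beta)$&settled for $\beta=1$&iff $\alpha\le\beta$&no\\
Laplace&not considered&no&no\\
\hline
\end{tabular}
\caption{Is greedy ranking optimal for all match values? Here $k_0\approx3.44$ solves $\Gamma(1+1/k)^k=\log2$, and $\sigma_0\approx0.32$ is defined in \eqref{eq:sigma}.}
\label{tab}
\end{table}

\subsection{Connection to order selection in optimal stopping}
The platform's problem is to choose the order of observation of the rewards $v_i-Z_i$ in an optimal stopping problem \citep{Hill}. For general independent rewards this is NP-hard \citep{ASZ}. \citet{HH} showed that natural ordering rules can fail, and found the best order for certain uniform, exponential and two-point families. MMR posed the problem of describing all location families for which decreasing order is best. Theorem~\ref{thm:main} solves that problem, and Theorem~\ref{thm:multi} solves its multiple-choice version. We know of no earlier improvement on the conditions of MMR.

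\subsection{Further Related Work}

\paragraph{Sequential pricing and duality.}
Most work on order selection seeks guarantees against a prophet; see \citet{PT} for a recent bound and references. Parametrizing a price by its acceptance probability is standard \citep{BR}, and MMR use $K$ and its conjugate to pass from welfare to profit. Conjugacy between values and choice probabilities is also familiar in discrete choice \citep{CGS}. We apply it to two consecutive offers at once.

\paragraph{Functional equations and skewness.}
With equality, \eqref{eq:main} is the fundamental equation of information, which characterizes Shannon entropy \citep{Tv,AD}. Comparing distributions through convex transformations is due to \citet{vZ64}, as is the comparison of the density at opposite quantiles used in Theorem~\ref{thm:median} \citep{vZ79}. Distributions with convex or concave log-odds appear in reliability theory \citep{ZWP}.

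\section{The Model}

We use the model of MMR. There are $n$ workers with real net values $v_1\ge\dots\ge v_n$. Their costs are independent copies of $Z\sim F$. The only standing assumption is $\E[Z^-]<\infty$, which makes welfare finite. The platform picks a permutation $\vu$ of $\vv$ and makes take-it-or-leave-it offers in that order. A worker accepts the net wage $w$ if the cost is at most $w$. The first acceptance ends the process and yields that worker's value minus cost. If nobody accepts, welfare is zero.

Let $V(\vu)$ be the expected welfare of the sequence $\vu$ under its best wages, with $V(\varnothing)=0$. Put $\gre(\vv)=V(\vv)$ and $\opt(\vv)=\max_{\vu}V(\vu)$. We write
\[
Q(q)=\inf\{z:F(z)\ge q\},\qquad K(q)=\int_0^qQ(s)\,ds,\qquad \psi(x)=\E[(x-Z)^+]=\int_{-\infty}^xF(z)\,dz.
\]
The function $K$ is finite, continuous and convex on $[0,1)$, and $dQ$ denotes the Stieltjes measure of $Q$ on $(0,1)$.

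\section{Optimality of Greedy Ranking}

We first express optimal welfare in terms of allocation probabilities. We then show that local stability does not decide optimality, and prove the characterization.

\subsection{Optimal Wages}
Backward induction gives $V(u,\vu)=V(\vu)+\psi(u-V(\vu))$, with optimal first wage $u-V(\vu)$ \citep[Lemma 1]{MMR}. Since $\psi(x)=\int_0^1(x-Q(s))^+ds$ and $Q$ is non-decreasing, we have $\psi(x)=\sup_{0<q<1}\{qx-K(q)\}$. The supremum is attained at $q$ when $x=Q(q)$. Hence
\begin{equation}\label{eq:bellman}
V(u,\vu)=\sup_{0<q<1}\{qu+(1-q)V(\vu)-K(q)\}.
\end{equation}
For $a,b>0$ with $a+b<1$, define
\[
C(a,b)=K(a)+(1-a)K\Big(\frac b{1-a}\Big).
\]
This is the least expected cost of giving the job to the first worker with probability $a$ and to the second with probability $b$.

\begin{lemma}\label{lem:dual}
For all $u_1,u_2\in\R$,
\[
V(u_1,u_2)=\sup\{au_1+bu_2-C(a,b):\ a,b>0,\ a+b<1\}.
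\]
A given pair $(a,b)$ attains the supremum when $u_2=Q(b/(1-a))$ and $u_1=Q(a)+\psi(u_2)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:bellman} twice, with acceptance probabilities $a$ and $b/(1-a)$. For the stated values, the two margins $u_1-\psi(u_2)$ and $u_2$ are the corresponding quantiles, so both suprema are attained.
\end{proof}

\subsection{Local Stability}
MMR show that greedy ranking cannot be improved at its own wages if
\begin{equation}\label{eq:local}
F(x-\psi(x))\ge\frac{F(x)}{1+F(x)}\qquad\text{for all }x\in\R.
\end{equation}
This condition does not imply optimality. Let $Z$ be drawn uniformly from the list $0,0,1,2,2,3$. For $0\le x<2$, the left side of \eqref{eq:local} is at least $1/3$ and the right side is at most $1/3$. For $x\ge2$ we have $x-\psi(x)\ge7/6$, so the same holds with $1/2$. Moreover $F(\E Z)=1/2$, so the obstruction $F(\E Z)<1/2$ of MMR is absent. Nevertheless,
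\[
V(17/6,\,2)=\frac{90}{54}<\frac{91}{54}=V(2,\,17/6).
\]

\subsection{Global Optimality}
Let $T=\{(a,b):0<a<b,\ a+b<1\}$. For $(a,b)\in T$, put
\[
\Delta(a,b)=C(a,b)-C(b,a).
\]
This is the cost saved by approaching first the worker who is more likely to get the job. Condition \eqref{eq:main} says that $\Delta\ge0$ on $T$.

\begin{theorem}\label{thm:main}
Let $F$ be any distribution with $\E[Z^-]<\infty$. Then $\gre(\vv)=\opt(\vv)$ for all $n$ and all $\vv$ if and only if $\Delta\ge0$ on $T$. Moreover, with two workers,
\begin{equation}\label{eq:loss}
\sup_{v_1\ge v_2}\{\opt(\vv)-\gre(\vv)\}=\sup_{(a,b)\in T}\big(-\Delta(a,b)\big)^+ .
\end{equation}
\end{theorem}
\begin{proof}
Let $\delta$ be the right side of \eqref{eq:loss}. Fix $x\le y$ and $a,b>0$ with $a+b<1$. If $a\ge b$, Lemma~\ref{lem:dual} gives
\[
ax+by-C(a,b)\le ay+bx-C(a,b)\le V(y,x).
\]
If $a<b$, it gives
\[
ax+by-C(a,b)=by+ax-C(b,a)-\Delta(a,b)\le V(y,x)+\delta.
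\]
Taking the supremum yields $V(x,y)\le V(y,x)+\delta$.

Conversely, suppose that $\Delta(a,b)<0$ for some $(a,b)\in T$. Choose $u_1,u_2$ by Lemma~\ref{lem:dual} so that $V(u_1,u_2)=bu_1+au_2-C(b,a)$. This quantity is at least $au_1+bu_2-C(a,b)$, so
\[
(b-a)(u_1-u_2)\ge-\Delta(a,b)>0.
\]
Thus $(u_1,u_2)$ is the greedy order. The other order earns
\[
V(u_2,u_1)\ge au_2+bu_1-C(a,b)=V(u_1,u_2)-\Delta(a,b).
\]
This proves \eqref{eq:loss}, and with it the necessity of $\Delta\ge0$.

For sufficiency we finish with the adjacent-swap argument of MMR. If a tail $\vu$ has value $z$, then $V(x,y,\vu)=z+V(x-z,y-z)$. When $\delta=0$, putting the larger of $x,y$ first therefore does not lower this value. The right side of \eqref{eq:bellman} is non-decreasing in $V(\vu)$, so the comparison survives any prefix of earlier offers. Finitely many such swaps sort the sequence.
\end{proof}

Two cases can be computed at once. For Uniform costs on $[0,1]$ we have $K(q)=q^2/2$, and
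\begin{equation}\label{eq:unif}
\Delta(a,b)=\frac{ab(b-a)(1-a-b)}{2(1-a)(1-b)}>0.
\end{equation}
For standard Logistic costs, $K(q)=q\log q+(1-q)\log(1-q)$. Then $-C(a,b)$ is the Shannon entropy of $(a,b,1-a-b)$, so $\Delta\equiv0$. This explains the indifference between rankings that MMR found for Logistic costs.

It is natural to ask whether \eqref{eq:main} can be reduced to a one-parameter subfamily. The next result, proved in Appendix~\ref{app:irred}, shows that any sufficient set of test pairs is dense in an open triangle.

\begin{proposition}\label{prop:irred}
Let $(a_0,b_0)\in T$ with $a_0>1/3$ and $b_0>1/2$, and let $U$ be a neighborhood of $(a_0,b_0)$. There is a four-point distribution with $\Delta(a_0,b_0)<0$ and $\Delta\ge0$ on $T\setminus U$.
\end{proposition}

\section{Conditions on the Cost Distribution}

To apply Theorem~\ref{thm:main}, we write $\Delta$ as an integral against $dQ$ and study the sign of the integrand.

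\subsection{A Single-Crossing Kernel}
Let $P$ take finitely many values in $[0,1)$ and have mean $r>0$. Taylor's formula for the convex function $K$ reads
\[
K(P)-K(r)-Q(r)(P-r)=\int\big[(P-q)^+-(r-q)^+-\mathbf 1\{q<r\}(P-r)\big]\,dQ(q),
\]
and the integrand is non-negative. Taking expectations,
\begin{equation}\label{eq:gap}
\E K(P)-K(r)=\int\big[\E(P-q)^+-(r-q)^+\big]\,dQ(q).
\end{equation}

\begin{lemma}\label{lem:kernel}
Fix $(a,b)\in T$. Put $c=1-a-b$ and $q^*=a/(2a+c)\in(a,1/2)$. Then $\Delta(a,b)=\int\kappa\,dQ$, where
\begin{equation}\label{eq:kappa}
\kappa(q)=\min\{aq,\,(b-(1-a)q)^+\}-\min\{bq,\,(a-(1-b)q)^+\}.
\end{equation}
The kernel has the following properties.
\begin{enumerate}
\item[(i)] $\kappa(q)=-(b-a)q$ on $[0,a]$, and $\kappa(q)=(2a+c)q-a\le0$ on $[a,q^*]$.
\item[(ii)] $0\le\kappa(q)\le(b-a)(1-q)$ on $[q^*,1]$, and $\kappa(q)=0$ for $q\ge b/(1-a)$.
\item[(iii)] Every slope of $\kappa$ is at most $2a+c$.
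\item[(iv)] The bounded function $\omega(q)=\kappa(q)/(q(1-q))$ satisfies $\int_0^1\omega(q)\,dq=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{eq:gap} with $P=b/(1-a)$ with probability $1-a$, and $P=0$ otherwise. It shows that $C(a,b)-K(a)-K(b)$ is the integral of the first minimum in \eqref{eq:kappa}. Exchange $a$ and $b$ and subtract.

The first minimum equals $aq$ for $q\le b$, and the second switches branches at $q=a$. Since $q^*<\min\{b,a/(1-b)\}$, this gives (i).

For (ii), put $S=(a-(1-b)q)^+$ and $S'=(b-(1-a)q)^+$, so that $S\le S'\le S+(b-a)(1-q)$. For $q\ge q^*$ we also have $aq\ge S$, whence $\kappa\ge0$. The upper bound follows from $aq\le bq$ and the upper bound on $S'$. For $q\ge b/(1-a)$, both $S$ and $S'$ vanish.

The slopes of the first minimum are at most $a$, and those of the second are at least $-(a+c)$. This proves (iii). Finally, (iv) is the identity $\Delta=0$ for Logistic costs, for which $dQ=dq/(q(1-q))$.
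\end{proof}

\subsection{Convex Transformations}
The kernel is negative at low quantiles and non-negative at high ones. Stretching high costs more than low costs should therefore favor greedy ranking.

\begin{theorem}\label{thm:convex}
Let $g$ be non-decreasing and convex on an open interval that contains $Z$ almost surely. If the distribution of $Z$ is greedy-optimal, then so is that of $g(Z)$.
\end{theorem}
\begin{proof}
The cost $g(Z)$ has quantile function $g\circ Q$. Its negative part is integrable because $g$ has a non-decreasing affine minorant. Fix $(a,b)\in T$ and let $\lambda\ge0$ be a subgradient of $g$ at $Q(q^*)$. The function $g\circ Q-\lambda Q$ is non-increasing on $(0,q^*]$ and non-decreasing on $[q^*,1)$. By Lemma~\ref{lem:kernel}, $\kappa$ is non-positive on the first interval and non-negative on the second. Hence
\begin{equation}\label{eq:cross}
\int\kappa\,d(g\circ Q)\ge\lambda\int\kappa\,dQ.
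\end{equation}
Now apply Theorem~\ref{thm:main} to both distributions.
\end{proof}

\begin{corollary}\label{cor:concave}
Suppose that the support of $F$ has a finite lower endpoint $z_-$, possibly an atom, and that $F$ is concave on $[z_-,\infty)$. Then $F$ is greedy-optimal. In particular, every non-increasing density is greedy-optimal.
\end{corollary}
\begin{proof}
Since $Q(q)\le z$ exactly when $q\le F(z)$, the function $Q$ is convex. The cost is distributed as $Q$ applied to a Uniform variable, so \eqref{eq:unif} and Theorem~\ref{thm:convex} apply.
\end{proof}

\subsection{When the Mean and Median Decide}
Suppose now that $F$ has a positive continuous density $f$ on an open interval carrying all its mass. Define
\[
h(q)=q(1-q)Q'(q),\qquad\text{so that}\qquad h(F(z))=\frac{F(z)(1-F(z))}{f(z)}.
\]
Thus $1/h$ is the slope of the log-odds of acceptance, and $\Delta(a,b)=\int_0^1h\omega\,dq$.

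\begin{theorem}\label{thm:median}
For such a distribution, $\E Z\ge Q(1/2)$ is necessary for greedy optimality. It is also sufficient if
\begin{enumerate}
\item[(H1)] $h$ is quasi-concave, and
\item[(H2)] for some $p\in[0,1/2]$, we have $h(q)\le h(1-q)$ on $(0,p)$ and $h(q)\ge h(1-q)$ on $(p,1/2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is due to MMR. To recover it, we may assume that $\E Z$ is finite. Letting $b\uparrow1-a$ in \eqref{eq:main} gives $K(1-a)-K(a)\le(1-2a)\E Z$. Divide by $1-2a$ and let $a\uparrow1/2$.

For sufficiency, fix $(a,b)\in T$. We first claim that
\begin{equation}\label{eq:sym}
\int_0^1g\omega\,dq\ge0\quad\text{if $g\ge0$, $g(q)=g(1-q)$, and $g$ is non-decreasing on $(0,1/2]$.}
\end{equation}
By Lemma~\ref{lem:kernel}(i)--(iii), the function $\kappa(q)+\kappa(1-q)$ is non-positive on $[0,a]$, non-decreasing on $[a,q^*]$, and non-negative on $[q^*,1/2]$. It is therefore non-positive before some $q^\circ\in[a,q^*]$ and non-negative after it. By Lemma~\ref{lem:kernel}(iv),
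\[
\int_0^1g\omega\,dq=\int_0^{1/2}\big(g(q)-g(q^\circ)\big)\frac{\kappa(q)+\kappa(1-q)}{q(1-q)}\,dq\ge0,
\]
as claimed. If $h(q)\le h(1-q)$ on all of $(0,1/2)$, we choose $p=1/2$. There are now two cases.

\emph{Case 1: $p\ge q^*$.} Let $g(q)=\min\{h(q),h(1-q)\}$. By (H1), this function satisfies the conditions in \eqref{eq:sym}. The remainder $h-g$ is non-negative, and by (H2) it vanishes on $(0,q^*)$. Hence $(h-g)\omega\ge0$ and $\Delta(a,b)\ge0$.

\emph{Case 2: $p<q^*$.} By the choice of $p$, some $q_1\in(p,1/2)$ has $h(q_1)>h(1-q_1)$. We show that $h$ is non-increasing on $[1/2,1)$. Suppose instead that $1/2\le s<t$ and $h(s)<h(t)$. By (H1), $h(q)<h(t)$ for all $q\le s$. In particular $h(1-t)<h(t)$, so $1-t\le p<q_1$. Then $q_1<1-q_1<t$, and (H1) gives $h(1-q_1)\ge\min\{h(q_1),h(t)\}=h(q_1)$. This is a contradiction.

Thus \eqref{eq:sym} applies to $g(q)=h(\max\{q,1-q\})$. With $e(q)=h(q)-h(1-q)$, we obtain
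\[
\Delta(a,b)\ge\int_0^{1/2}\frac{e(q)}{1-q}\cdot\frac{\kappa(q)}q\,dq.
\]
The ratio $\kappa(q)/q$ is non-decreasing and non-positive on $(0,q^*]$, and non-negative afterwards. Let $\lambda\le0$ be its value at $p$, or its limit if $p=0$. By (H2), $e(q)(\kappa(q)/q-\lambda)\ge0$ on $(0,1/2)$. Therefore
\[
\Delta(a,b)\ge\lambda\int_0^{1/2}\frac{e(q)}{1-q}\,dq
=\lambda\Big[\int_0^{1/2}q\,dQ-\int_{1/2}^1(1-q)\,dQ\Big]
=\lambda\big[Q(1/2)-\E Z\big]\ge0.\qedhere
\]
\end{proof}

Appendix~\ref{app:families} derives the entries of Table~\ref{tab} from these results. The Laplace entry shows that some shape condition is needed in Theorem~\ref{thm:median}, even for symmetric log-concave densities.

\section{Multiple Jobs}

Suppose that the platform has $m$ identical jobs. Each worker is approached at most once and can take one job, and wages may depend on earlier responses. Let $V_j(\vu)$ be the optimal welfare of the sequence $\vu$ with $j$ jobs left. Then $V_0=0$, $V_j(\varnothing)=0$, and
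\begin{align}
V_j(u,\vu)&=V_j(\vu)+\psi\big(u-V_j(\vu)+V_{j-1}(\vu)\big)\label{eq:multi1}\\
&=\sup_{0<q<1}\big\{q\,(u+V_{j-1}(\vu))+(1-q)V_j(\vu)-K(q)\big\}.\label{eq:multi2}
\end{align}
Write $\bar F=1-F$. We say that $F$ has \emph{concave log-odds} if $F<1$ everywhere and $\Lambda=\log(F/\bar F)$ is concave on $\{F>0\}$.

\begin{theorem}\label{thm:multi}
Fix $m\ge2$, and let $F$ be any distribution with $\E[Z^-]<\infty$. Greedy ranking maximizes $V_m$ for all $n$ and all $\vv$ if and only if $Z$ is constant or $F$ has concave log-odds.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} The function $g(t)=Q(1/(1+e^{-t}))$ is non-decreasing. It is convex, because either it is constant or its epigraph is $\{(t,z):t\le\Lambda(z)\}$ with $\Lambda$ concave. So $Z$ is distributed as $g$ applied to a Logistic variable.

By monotonicity of \eqref{eq:multi2} in the continuation values, it suffices to prove $V_j(x,y,\vu)\le V_j(y,x,\vu)$ for $x\le y$ and every $j$. For $j=1$ this follows from Theorem~\ref{thm:convex}. For $j\ge2$, applying \eqref{eq:multi2} twice gives
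\[
V_j(u_1,u_2,\vu)=\sup_{(X,Y)}\Big\{\E\big[u_1X+u_2Y+V_{j-X-Y}(\vu)\big]-\mathcal C(X,Y)\Big\},
\]
where $\mathcal C(X,Y)=K(\E X)+\E K(\E[Y\mid X])$ and the supremum is over laws of full support on $\{0,1\}^2$.

Fix such a law for the order $(x,y)$, and put $p=\E X$ and $r=\E Y$. If $p\ge r$, the same law does at least as well for the order $(y,x)$. If $p<r$, we use the law of $(Y,X)$ for that order, and must show that $\mathcal C(Y,X)\le\mathcal C(X,Y)$. By \eqref{eq:gap},
\[
\mathcal C(X,Y)-\mathcal C(Y,X)=\int(\tau_Y-\tau_X)\,dQ,
\]
where $\tau_Y(q)=\E(\E[Y\mid X]-q)^+-(r-q)^+$ and $\tau_X$ is defined symmetrically.

Let $\gamma=\operatorname{Cov}(X,Y)$. The variable $\E[Y\mid X]$ equals $r+\gamma/p$ with probability $p$, and $r-\gamma/(1-p)$ otherwise. Set $(s,t)=(p,r)$ if $\gamma\le0$, and $(s,t)=(1-p,1-r)$ if $\gamma>0$. Then
\begin{align*}
\tau_Y(q)&=\big(|\gamma|-s(r-q)^+-(1-s)(q-r)^+\big)^+,\\
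\tau_X(q)&=\big(|\gamma|-t(p-q)^+-(1-t)(q-p)^+\big)^+.
\end{align*}
Each of the quantities $s(r-q)-t(p-q)$ and $(1-t)(q-p)-(1-s)(q-r)$ equals either $(r-p)q$ or $(r-p)(1-q)$, and so is non-negative. Hence $\tau_Y-\tau_X$ is non-positive on $[0,p]$ and non-negative on $[r,1]$. It is non-decreasing on $[p,r]$, so it has a single crossing, as $\kappa$ does.

For Logistic costs, $-\mathcal C(X,Y)$ is the joint entropy of $(X,Y)$, which is symmetric. The integral therefore vanishes in that case. The argument for \eqref{eq:cross}, with $\tau_Y-\tau_X$ in place of $\kappa$, shows that it is non-negative for $Z$.

\emph{Necessity.} Suppose that $Z$ is not constant, and let $z_-<z_+$ be the endpoints of its support, possibly infinite. Fix $x\in(z_-,z_+)$ at which $F$ has a finite derivative $f(x)$. Almost every $x$ qualifies. For $0<\varepsilon\le\psi(x)$, choose $u\le x$ with $\psi(u)=\varepsilon$, and put $A(y)=\psi(y)-\psi(y-\varepsilon)$. By \eqref{eq:multi1}, $V_2(y,x,u)=\varepsilon+\psi(x)+\psi(y-A(x))$, and similarly with $x$ and $y$ exchanged. Thus
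\[
D_\varepsilon(y):=V_2(y,x,u)-V_2(x,y,u)=\big[\psi(x)-\psi(x-A(y))\big]-\big[\psi(y)-\psi(y-A(x))\big].
\]

We claim that $D_\varepsilon(y)\ge0$ for $y\ge x$. For $m=2$ this is the hypothesis. For $m>2$, put $m-2$ workers of value $L$ at the front of both sequences and let $L\to\infty$. We have $\psi(L)-\psi(L-d)\to d$ uniformly for bounded $d$. Induction on $i$ in \eqref{eq:multi1} then shows that, with $i\le j$ copies of $L$,
\[
V_j(L,\dots,L,\vu)=i\,\psi(L)+V_{j-i}(\vu)+o(1).
\]
Taking $j=m$ and $i=m-2$ proves the claim.

Since $F$ need not be smooth, we integrate in $y$ before expanding in $\varepsilon$. Let $x\le y_1<y_2$ be continuity points of $F$. All integrals below are over $[y_1,y_2]$. Put $I=\int F$ and $J=F(y_2)-F(y_1)$. As $t\downarrow0$,
\begin{equation}\label{eq:expand}
\int[\psi(y)-\psi(y-t)]\,dy=tI-\tfrac12t^2J+o(t^2).
\end{equation}
In particular, $\int A=\varepsilon I-\frac12\varepsilon^2J+o(\varepsilon^2)$. Dominated convergence gives $\int A^2=\varepsilon^2\int F^2+o(\varepsilon^2)$. Differentiability at $x$ and the bounds $0\le A\le\varepsilon$ give, uniformly in $y$,
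\begin{align*}
A(x)&=\varepsilon F(x)-\tfrac12\varepsilon^2f(x)+o(\varepsilon^2),\\
\psi(x)-\psi(x-A(y))&=F(x)A(y)-\tfrac12f(x)A(y)^2+o(\varepsilon^2).
\end{align*}
Using \eqref{eq:expand} with $t=A(x)$ for the second bracket of $D_\varepsilon$, we find
\[
0\le\int D_\varepsilon=\frac{\varepsilon^2}2\Big[f(x)\int F\bar F-F(x)\bar F(x)J\Big]+o(\varepsilon^2).
\]
With $\rho(x)=f(x)/(F(x)\bar F(x))$, this says that
\[
F(y_2)-F(y_1)\le\rho(x)\int_{y_1}^{y_2}F\bar F.
\]
Continuity points are dense, so $F$ is Lipschitz on $[x,\infty)$, and $F'\le\rho(x)F\bar F$ wherever the derivative exists there. It follows that $\bar F(y)\ge\bar F(x)e^{-\rho(x)(y-x)}>0$. Since $x$ can be taken arbitrarily close to $z_-$, the function $\Lambda$ is finite and locally Lipschitz on $(z_-,\infty)$. Finally, $\Lambda'(y)\le\rho(x)=\Lambda'(x)$ for all points of differentiability $x<y$. So $\Lambda$ is concave on $(z_-,\infty)$, and by right-continuity on $\{F>0\}$.
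\end{proof}

For a concrete failure, take two jobs and Uniform costs on $[0,1]$. Recursion \eqref{eq:multi1} gives $V_2(\frac12,1,\frac12)-V_2(1,\frac12,\frac12)=3/2048$.

\section{Concluding Remarks and Future Work}

With one job, greedy ranking is optimal exactly when it is always at least as cheap to approach the more likely recipient first. This covers every non-increasing density and many bell-shaped ones. With several identical jobs the requirement is strictly stronger, and the Logistic distribution marks the boundary.

Two questions remain open here. One is the complexity of finding the best ranking within a location family when \eqref{eq:main} fails. The other is to find, for a given $F$, an analogue of \eqref{eq:loss} for more than two workers or for the ratio $\gre/\opt$.

\appendix

\section{Optimality Results for Specific Families}\label{app:families}

We prove the last two columns of Table~\ref{tab}. Location and scale do not matter, since they only multiply $\Delta$ and $h$ by a positive constant. For a positive continuous density on an interval, concave log-odds is equivalent to $h$ being non-decreasing. Indeed, $\Lambda'=1/h(F)$, and a non-decreasing $h$ forces $Q(q)\to\infty$ as $q\uparrow1$.

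\subsection{Normal, Log-normal, Beta and Gamma Costs}

\begin{lemma}\label{lem:unimodal}
Let $f$ be positive and twice continuously differentiable on an open interval carrying all the mass. If $(\log f)''/f$ is quasi-concave or non-negative, then $h$ is quasi-concave.
\end{lemma}
\begin{proof}
Suppose that $q_1<q_2<q_3$ and $h(q_2)<\min\{h(q_1),h(q_3)\}$. The function $G(q)=f(Q(q))-q(1-q)/h(q_2)$ vanishes at $q_2$ and is negative at $q_1$ and $q_3$. Its lower limits at $0$ and $1$ are non-negative. By the mean value theorem, $G'$ takes the signs $-,+,-,+$ in that order, and so $G''$ takes the signs $+,-,+$. But $G''=((\log f)''/f)\circ Q+2/h(q_2)$, which contradicts either hypothesis.
\end{proof}

For the Normal density $\phi$, the function in the lemma is $-1/\phi$, which is concave. For Beta$(\alpha,\alpha)$ it is $(1-\alpha)(z^{-2}+(1-z)^{-2})/f(z)$. This is non-negative for $\alpha\le1$. For $\alpha>1$ it is a negative multiple of a sum of log-convex functions, and hence concave. These distributions are symmetric, so (H2) holds and the mean equals the median. They are greedy-optimal by Theorem~\ref{thm:median}. Theorem~\ref{thm:convex} with $g(t)=e^{\sigma t}$ then covers all Log-normal costs.

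\citet{AOW} prove that, if $\alpha'\le\alpha$ and $\beta'\ge\beta$, the increasing map that carries Beta$(\alpha,\beta)$ to Beta$(\alpha',\beta')$ is convex. For $\alpha\le\beta$, Beta$(\alpha,\beta)$ is therefore a convex transformation of Beta$(\alpha,\alpha)$, and is greedy-optimal. For $\alpha>\beta$, the variable $1-Z$ is a non-affine convex transformation of Beta$(\beta,\beta)$. By Jensen's inequality its mean strictly exceeds its median. So $\E Z<Q(1/2)$, and optimality fails.

If $Z_\beta$ is Beta$(\alpha,\beta)$, then $\beta Z_\beta$ converges in distribution to Gamma$(\alpha)$ as $\beta\to\infty$. The quantile functions are non-negative, monotone and pointwise convergent, so $K$ converges pointwise on $[0,1)$. Hence \eqref{eq:main} holds for every Gamma distribution.

Now consider multiple jobs. Beta costs fail because they are bounded. Normal costs fail because $h$ is symmetric and non-constant. For Log-normal costs, $h(\Phi(t))=\sigma e^{\sigma t}\Phi(t)\Phi(-t)/\phi(t)$, where $\Phi$ is the Normal distribution function. This is non-decreasing exactly when
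\begin{equation}\label{eq:sigma}
\sigma\ge\sigma_0:=\sup_{t\in\R}\Big\{\frac{\phi(t)}{\Phi(-t)}-\frac{\phi(t)}{\Phi(t)}-t\Big\}.
\end{equation}
For Gamma costs, $h(F(z))=F(z)\int_0^\infty(1+u/z)^{\alpha-1}e^{-u}du$. This is non-decreasing if $\alpha\le1$. If $\alpha>1$, it equals $1+(\alpha-1)/z+O(z^{-2})$ and so approaches its limit from above.

\subsection{Weibull Costs}

Let $F(z)=1-e^{-z^k}$. Put $\lambda=1-1/k$, $A=-\log q$ and $B=-\log(1-q)$. Then
\[
k\,h(q)=(1-e^{-B})B^{-\lambda}=e^{-A}B^{-\lambda},\qquad k\,h(1-q)=e^{-B}A^{-\lambda}.
\]
For $k\le1$ the density is non-increasing and $h$ is increasing, so greedy ranking is optimal for any number of jobs. Let $k>1$, so that $0<\lambda<1$. Then $h(q)\to0$ as $q\uparrow1$, which rules out concave log-odds. The derivative of $\log h$ in $B$ has the sign of $B/(e^B-1)-\lambda$, which is decreasing. This proves (H1).

For (H2), note that $h(q)<h(1-q)$ for small $q$. It suffices to show that equality holds for at most one $q\in(0,1/2)$. Put $t=\log(A/B)>0$, which is a strictly monotone function of $q$. Equality means $A-B=\lambda t$, that is, $B=\lambda t/(e^t-1)$. Since $e^{-A}+e^{-B}=1$, it forces
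\[
\chi(t):=\log(1+e^{-\lambda t})-\frac{\lambda t}{e^t-1}=0.
\]
As $\chi(t)\to0$ at infinity, two positive zeros of $\chi$ would give two positive zeros of $\chi'$. The derivative $\chi'$ has the sign of
\[
P(t)=(1+e^{\lambda t})(te^t-e^t+1)-(e^t-1)^2=e^{\lambda t}+(t+1)e^t+(t-1)e^{(1+\lambda)t}-e^{2t}.
\]
By repeated use of Rolle's theorem, a sum $\sum_ip_i(t)e^{c_it}$ with distinct real $c_i$ and non-zero polynomials $p_i$ has fewer than $\sum_i(1+\deg p_i)$ real zeros, counted with multiplicity. So $P$ has at most five. The function $e^{-(1+\lambda/2)t}P(t)$ is odd and is $O(t^2)$ at zero, so it vanishes there to order at least three. Its other zeros come in pairs $\pm t$. Thus $P$ has at most one positive zero, which proves (H2).

By Theorem~\ref{thm:median}, greedy optimality is equivalent to $\Gamma(1+1/k)^k\ge\log2$. As MMR observe, the left side is strictly decreasing in $k$ by log-convexity of $\Gamma$. The condition is therefore $k\le k_0$.

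\subsection{Log-logistic, Gumbel and Laplace Costs}

For Log-logistic costs with any shape $k>0$, we have $h(q)=k^{-1}(q/(1-q))^{1/k}$. For Gumbel for maxima, $h(q)=(1-q)/(-\log q)=\int_0^1q^s\,ds$. Both are increasing. Theorem~\ref{thm:multi} therefore applies, and for one job Lemma~\ref{lem:kernel} gives
\[
\Delta(a,b)=\int_0^1\big(h(q)-h(q^*)\big)\,\omega(q)\,dq\ge0.
\]
For Laplace costs, $h(q)=1-q$ is strictly decreasing on $(0,1/2)$, so the log-odds is not concave. If $b/(1-a)<1/2$, then $\omega$ vanishes outside that interval, and the same integral is negative.

\section{Both Parameters Are Needed}\label{app:irred}

\begin{proof}[Proof of Proposition~\ref{prop:irred}]
Use the coordinates $A=a/c$ and $B=b/c$ on $T$, where $c=1-a-b$. Let $(A_0,B_0)$ correspond to $(a_0,b_0)$. Put $y_0=b_0/(1-a_0)=B_0/(1+B_0)>1/2$, and define $s_0$ by
\[
s_0/2=a_0(B_0-A_0)=(1-2a_0)A_0-a_0.
\]
Since $b_0>1/2$, we have $B_0-A_0>1$ and $s_0>2a_0$. Take $s\in(2a_0,s_0)$ and $N>0$. Let $Z$ take the values $0$, $1$, $1+s$, $1+s+N$ with cumulative probabilities $a_0$, $1/2$, $y_0$, $1$. By Lemma~\ref{lem:kernel},
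\[
\Delta(a,b)=\kappa(a_0)+s\,\kappa(1/2)+N\kappa(y_0),
\]
and the last two terms are non-negative.

Consider a pair with $\kappa(a_0)<0$. Then $q^*>a_0>1/3$, so $a>c$, and \eqref{eq:kappa} gives
\begin{equation}\label{eq:two}
-\kappa(a_0)=c\min\{a_0(B-A),\,(1-2a_0)A-a_0\},\qquad \kappa(1/2)=\frac c2\min\{1,B-A\}.
\end{equation}
The pair $(a_0,b_0)$ is of this kind and has $\kappa(y_0)=0$. Hence $\Delta(a_0,b_0)=(1-a_0-b_0)(s-s_0)/2<0$.

Now let $(a,b)$ be any pair with $\Delta(a,b)<0$. Then \eqref{eq:two} applies. Since $s>2a_0$, we must have $B-A>1$, and therefore
\[
s/2<\min\{a_0(B-A),\,(1-2a_0)A-a_0\}.
\]
Fix $\eta>0$. If $s$ is close enough to $s_0$, this forces
\begin{equation}\label{eq:lower}
A>A_0-\eta,\qquad B-A>B_0-A_0-\eta.
\end{equation}
To bound $B$ from above, note that \eqref{eq:kappa} gives
\[
\kappa(y_0)\ge\min\big\{a(2y_0-1),\ c(1-y_0)\big[(B-B_0)^+-(A-B_0)^+\big]\big\}.
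\]
Suppose that $B\ge B_0+\eta$. By convexity, the bracket is at least $(B-A)(1-B_0/B)\ge(B-A)\eta/(B_0+\eta)$. Thus $\kappa(y_0)\ge\epsilon\min\{a,b-a\}$ for some $\epsilon>0$ depending only on $y_0$ and $\eta$. By \eqref{eq:two}, $-\kappa(a_0)\le\min\{a,b-a\}$. Choosing $N\ge1/\epsilon$ then gives $\Delta(a,b)\ge0$, a contradiction.

Every violation therefore satisfies $B<B_0+\eta$ and \eqref{eq:lower}. It lies within $2\eta$ of $(A_0,B_0)$ in each coordinate, and so belongs to $U$ when $\eta$ is small.
\end{proof}

\section{Profit and Weighted Objectives}\label{app:profit}

Let an acceptance at wage $w$ pay $v_i-(1-\theta)Z_i-\theta w$, where $\theta\in[0,1]$. Profit is the case $\theta=1$. In the quantile framework of MMR, recursion \eqref{eq:bellman} holds with $K$ replaced by $K_\theta(q)=(1-\theta)K(q)+\theta qQ(q)$. Atoms cause no difficulty. The function $K_\theta$ is affine on $(F(w-),F(w)]$, and the two ends of this interval correspond to wages just below $w$ and to $w$ itself.

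\begin{proposition}
With one job, greedy ranking is optimal for every $\theta\in[0,1]$ under the hypothesis of Corollary~\ref{cor:concave}. The same holds for Normal, Log-normal, Logistic, Log-logistic, Gamma and Gumbel (for maxima) costs, and for Weibull costs with $k\le k_0$.
\end{proposition}
\begin{proof}
The sufficiency part of Theorem~\ref{thm:main} uses only \eqref{eq:bellman}, and does not need $K$ to be convex. All the listed distributions satisfy \eqref{eq:main}, which is linear in $K$. It remains to verify \eqref{eq:main} for $qQ(q)$, where it reads
\begin{equation}\label{eq:profit}
a\Big[Q\Big(\frac a{1-b}\Big)-Q(a)\Big]\le b\Big[Q\Big(\frac b{1-a}\Big)-Q(b)\Big].
\end{equation}

Suppose that $Q$ is convex, and let $s_a,s_b$ be the slopes of the two chords. Since $a<b$ and $a/(1-b)<b/(1-a)$, we have $0\le s_a\le s_b$. The two sides of \eqref{eq:profit} are $ab\,s_a\,a/(1-b)$ and $ab\,s_b\,b/(1-a)$, so the inequality holds.

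For the other families, $qQ(q)$ is the integrated quantile function of the virtual cost $Z+F(Z)/f(Z)$, provided that this is increasing in $Z$. By Theorems~\ref{thm:main} and~\ref{thm:convex}, it suffices to exhibit the virtual cost as an increasing convex transformation of a greedy-optimal cost. The ratio $F/f$ is
\[
\int_0^\infty e^{zu-u^2/2}du,\quad 1+e^z,\quad\frac{z(1+z^k)}k,\quad z\int_0^1u^{\alpha-1}e^{z(1-u)}du,\quad e^z,\quad\sum_{j\ge1}\frac{z^{1+k(j-1)}}{k\,j!}
\]
for Normal, Logistic, Log-logistic, Gamma, Gumbel and Weibull costs, respectively. Each is increasing and convex on the support. For a Log-normal cost $e^{\sigma t}$, the virtual cost is $e^{\sigma t}\big(1+\sigma\int_0^\infty e^{tu-u^2/2}du\big)$, which is increasing and convex in the Normal variable $t$.
\end{proof}

\end{document}
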